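\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tp}{\otimes}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Completeness of baxterization for reflection equation with Hecke R-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
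For an arbitrary skew-invertible Hecke R-matrix, we prove that every invertible matrix solution $K(x)$ of the reflection equation with spectral parameter is given, up to a scalar factor, by one of two explicit formulas in terms of constant matrices. A non-invertible solution is either given by the second formula or satisfies $K(x)K(y)=0$, and solutions of the last kind need not be baxterizations. We deduce that the Kulish--Mudrov list of baxterizations in the cyclotomic Hecke algebra is complete for every polynomial relation on the generator. It remains complete in every finite dimensional irreducible representation of the reflection equation algebra.
\end{abstract}
{\small \underline{Key words}: Reflection equation, baxterization, Hecke R-matrix, cyclotomic Hecke algebra.}

\section{Introduction}
The subject of this paper is the converse of baxterization. We show that solutions of the spectral reflection equation with a Hecke R-matrix arise from constant matrices through two universal formulas, apart from a nilpotent exception that cannot be avoided.

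Throughout, $k$ is an algebraically closed field of characteristic different from $2$, and $\omega=q-q^{-1}\neq0$, where $q\in k^\times$ may be a root of unity. A Hecke R-matrix on a finite dimensional space $V$ is an operator $R\in\End(V^{\tp2})$ satisfying the braid relation $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$ and
\begin{equation}\label{Hecke}
R^2=\omega R+1.
\end{equation}
It is {\em skew-invertible} if $R=\sum_iS_i\tp T_i$ for two bases $\{S_i\}$, $\{T_i\}$ of $\End(V)$. Examples include the Jimbo R-matrix, its super analogs in any grading, and the Cremmer--Gervais R-matrix. Put $R(x)=R-x^{-1}R^{-1}$. The reflection equation (RE) of \cite{Ch,S} reads
\begin{equation}\label{re}
R(x/y)K(x)R(xy)K(y)=K(y)R(xy)K(x)R(x/y),
\end{equation}
where the rational matrix function $K(x)$ acts in the second tensor factor. Its constant version is
\begin{equation}\label{re0}
RKRK=KRKR.
\end{equation}
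A baxterization of a solution $K$ of (\ref{re0}) is a solution of (\ref{re}) that is a function of $K$.

Following earlier work such as \cite{LM}, Kulish and Mudrov \cite{KM} constructed baxterizations of any $K$ subject to a polynomial relation $p(K)=0$. They found a principal family and, for $\deg p=4$, exceptional small solutions. They proved that there are no others in the cyclotomic Hecke algebra, provided $p(0)\neq0$ or $\deg p\leq3$. Isaev and Ogievetsky \cite{IO} wrote the principal family as $(K-\xi x^{-1})(K-\xi x)^{-1}$, which requires no relation on $K$. Cramp\'e, Finn, Ragoucy and Vanicat \cite{CFRV} obtained a similar formula from a deformation of (\ref{re0}).

These constructions do not say whether (\ref{re}) has solutions of a different nature. As far as we know, that has been decided only for particular R-matrices, by analysis of matrix entries. See, for instance, \cite{MY} for the Cremmer--Gervais matrix with $\dim V=3$. Regelskis and Vlaar \cite{RV} found all invertible solutions for the Jimbo R-matrix and showed that they are baxterizations up to certain equivalence transformations. Algethami, Mudrov and Stukopin \cite{AMS} asked whether a similar fact holds for $gl(m|n)$ in an arbitrary grading.

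We treat all skew-invertible Hecke R-matrices at once, with no assumption on $K(x)$. Theorem \ref{main} states that a matrix solution either satisfies $K(x)K(y)=0$ or is proportional to one of
$$
\frac{1+(c-x)H}{1+(c-x^{-1})H},\qquad xK_+-K_-+\frac{a_-x+a_+}{x-x^{-1}}.
$$
Here $c,a_\pm$ are scalars, and $H$, $K_\pm$ are constant matrices obeying explicit equations without spectral parameter. With baxterization understood in this wider sense, the question of \cite{AMS} has a positive answer for invertible solutions and every skew-invertible Hecke R-matrix, and no equivalence transformations are needed. The same theorem applies to the cyclotomic Hecke algebra. There it removes the hypothesis $p(0)\neq0$ from the result of \cite{KM} and extends that result to irreducible representations (Theorem \ref{cyclo}).

The first formula is that of \cite{KM,IO} for $c=0$ and that of \cite{CFRV} for $c=1$. The second is the small solution of \cite{KM} when $K_+K_-\neq0$. Our main contribution is the proof that nothing else occurs. As in \cite{KM}, we reduce (\ref{re}) to the span of elements $aRb$. We then read the reduced equation as the condition that certain lines in $\mathbb{P}^3$ meet pairwise. Such lines are coplanar or concurrent, and these two cases give the two formulas.

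Section \ref{sAdm} carries out the reduction. Section \ref{sSol} introduces the two families and states the main theorem, which is proved in Section \ref{sCompl}. Baxterizations of a given constant solution are listed in Section \ref{sBax}. Section \ref{sApp} gives applications to matrix solutions and shows that none of the cases can be omitted.

\section{Solutions with commuting values}\label{sAdm}
\subsection{Admissible solutions}
Let $\E$ be a unital associative $k$-algebra with an element $R$ satisfying (\ref{Hecke}). For a vector space $M$ we write $M(x)=M\tp k(x)$. A {\em solution} is a non-zero $K(x)\in\E(x)$ satisfying (\ref{re}). Two solutions are proportional if they differ by a factor from $k(x)^\times$. We denote by $U$ the span of the values of $K(x)$ and by $B$ the unital subalgebra generated by $U$. Proportional solutions have the same $U$ and $B$.

\begin{definition}
A subalgebra of $\E$ is {\em admissible} if it is commutative and finite dimensional, and the map $a\tp b\mapsto aRb$ is injective on its tensor square. A solution is admissible if its algebra $B$ is admissible.
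\end{definition}

Write $f=K(x)$, $g=K(y)$. Since $xR(x)=(x-1)R+\omega$, equation (\ref{re}) is equivalent to
\begin{multline}\label{expanded}
(x-y)(xy-1)[RfR,g]+\omega y(xy-1)(fRg-gRf)\\
+\omega(x-y)(Rfg-gfR)+\omega^2y[f,g]=0.
\end{multline}
The {\em leading coefficient} of a solution is the non-zero $K_\infty\in U$ such that $K(x)=x^d(K_\infty+O(x^{-1}))$ at infinity. The top term of (\ref{re}) in $x$ gives
\begin{equation}\label{lead}
[RK_\infty R,\,b]=0,\qquad b\in B.
\end{equation}

\subsection{Reduction to a functional equation}
For a commutative subalgebra of $\E$, we regard $\E$ as a module over its tensor square. We write $b'=b\tp1$ and $b''=1\tp b$, so that $b'X=bX$ and $b''X=Xb$. Primes never denote derivatives. Put
$$
w(x)=x+x^{-1},\qquad \eta(x)=x-x^{-1}.
$$
For a function $K(x)$ with commuting values, define
\begin{gather*}
\delta(x)=K(x)''-K(x)',\qquad \sigma(x)=\eta(x)\bigl(K(x)''+K(x)'\bigr),\\
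\psi(x)=K(x)R+RK(x)-\tfrac2\omega RK(x)R.
\end{gather*}

\begin{propn}
If the values of $K(x)$ commute, then (\ref{re}) is equivalent to
\begin{equation}\label{C}
\bigl(w(x)-w(y)\bigr)\delta(y)\psi(x)=\bigl(\sigma(x)\delta(y)-\delta(x)\sigma(y)\bigr)R.
\end{equation}
\end{propn}
\begin{proof}
Put $\bar f=f'+f''$ and $\bar g=g'+g''$. We have $[RfR,g]=\delta(y)RfR$ and
$$
fRg-gRf=\tfrac12\bigl(\bar f\delta(y)-\bar g\delta(x)\bigr)R,\qquad
Rfg-gfR=\tfrac12\bigl(\bar f\delta(y)+\bar g\delta(x)\bigr)R.
$$
After division by $xy$, equation (\ref{expanded}) becomes
$$
\bigl(w(x)-w(y)\bigr)\delta(y)RfR+\tfrac\omega2\Bigl(\bigl(w(y)-w(x)+\eta(x)\bigr)\bar f\delta(y)-\eta(y)\bar g\delta(x)\Bigr)R=0,
$$
which is (\ref{C}).
\end{proof}

Below, $\cyc$ is the sum over cyclic permutations of three variables $x_1,x_2,x_3$, and $w_i=w(x_i)$, $\eta_i=\eta(x_i)$.

\begin{corollary}\label{corD}
For an admissible solution, $K(x)K(x^{-1})$ is a scalar function and
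\begin{equation}\label{D}
\cyc(w_2-w_3)\,\sigma(x_1)\delta(x_2)\delta(x_3)=0
\end{equation}
in $(B\tp B)(x_1,x_2,x_3)$.
\end{corollary}
\begin{proof}
Put $y=x^{-1}$ in (\ref{expanded}). Then $\rho=K(x)K(x^{-1})$ commutes with $R$. By admissibility $\rho'=\rho''$, so $\rho$ is scalar.

Next take (\ref{C}) at $(x_1,x_2)$ multiplied by $(w_1-w_3)\delta(x_3)$, and subtract (\ref{C}) at $(x_1,x_3)$ multiplied by $(w_1-w_2)\delta(x_2)$. The terms with $\psi$ cancel. Thus the left-hand side of (\ref{D}) annihilates $R$, and so it is zero.
\end{proof}

\subsection{Matrix solutions}
Here $R$ is a skew-invertible Hecke R-matrix and $\E=\End(V^{\tp2})$. We identify $\End(V)$ with $1\tp\End(V)$. Solutions in $\End(V)(x)$ are called matrix solutions. The next proof uses the standard properties of the quantum trace, which also underlie the commutativity of transfer matrices \cite{S,IO}.

\begin{propn}\label{matrix}
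Every matrix solution is admissible.
\end{propn}
\begin{proof}
Write $R=\sum S_i\tp T_i$ with two bases. There is $G\in\End(V)$ with $\sum\Tr(GS_i)T_i=1$. The partial trace $\tau(X)=\Tr_1\bigl((G\tp1)X\bigr)$ is a map of $\End(V)$-bimodules $\E\to\End(V)$, and $\tau(R)=1$. Applying it to $R_{12}R_{23}R_{12}^{-1}=R_{23}^{-1}R_{12}R_{23}$ gives
$$
\sum\tau\bigl(R(1\tp S_i)R^{-1}\bigr)\tp T_i=1\tp1=\sum\Tr(GS_i)\,1\tp T_i.
$$
Hence $\tau(RaR^{-1})=\Tr(Ga)$ and $\tau(RaR)=\Tr(Ga)+\omega a$ for all $a\in\End(V)$. Now apply $\tau$ to (\ref{expanded}). The result is
$$
\omega y\bigl(x^2-1+\omega\Tr\, G\bigr)[K(x),K(y)]=0,
$$
so $B$ is commutative. Finally, if $\sum a_jRb_j=0$ with $a_j,b_j\in\End(V)$, then $\sum a_jXb_j=0$ for all $X\in\End(V)$. This means that $\sum a_j\tp b_j=0$.
\end{proof}

\subsection{Algebras generated by a constant solution}
Fix $n\geq1$ and a polynomial
\begin{equation}\label{p}
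p(u)=-u^{n+1}+A_0u^n+\ldots+A_n\in k[u].
\end{equation}
The cyclotomic Hecke algebra $\Ha_p$ has generators $R,K$ and relations (\ref{Hecke}), (\ref{re0}), $p(K)=0$. Put $Y=RKR$. By the Ariki--Koike theorem \cite{AK}, see also \cite{KM}, the elements $K^iY^jR^m$ with $0\leq i,j\leq n$ and $m=0,1$ form a basis of $\Ha_p$. The relations $RK=YR-\omega Y$ and $RY=KR+\omega Y$ give the usual rule
\begin{equation}\label{BL}
RF(Y,K)=F(K,Y)R+\omega Y\,\frac{F(Y,K)-F(K,Y)}{Y-K}
\end{equation}
for any polynomial $F$.

\begin{propn}\label{prime}
The subalgebra $k[K]\subset\E$ is admissible in the following cases.
\begin{enumerate}
\item[(a)] $\E=\Ha_p$.
\item[(b)] $\E=\End(V^{\tp2})\tp\A$, where $R$ is a skew-invertible Hecke R-matrix, $K\in\End(V)\tp\A$ solves (\ref{re0}) and has minimal polynomial $p$, and $\A$ is a prime algebra generated by the entries of $K$.
\end{enumerate}
\end{propn}
Case (b) includes $\A=\End(W)$ for any finite dimensional irreducible module $W$ over the RE algebra, which is the algebra defined by the relations (\ref{re0}) on the entries of $K$.
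\begin{proof}
(a) Let $0\leq i,j\leq n$. By (\ref{BL}), $K^iRK^j$ equals $K^iY^jR$ plus a polynomial in $K,Y$ of degree at most $n$ in $Y$. So these elements are independent.

(b) Let $\langle a\rangle\subset\A$ be the span of the entries of a matrix $a$. By skew-invertibility, $\langle aRb\rangle=\langle a\rangle\langle b\rangle$ for $a,b\in\End(V)\tp\A$. The kernel of $a\tp b\mapsto aRb$ is an ideal of $k[K]\tp k[K]$. The local factors of this algebra have the form $k[s,t]/(s^i,t^j)$, so every non-zero ideal contains a non-zero pure tensor $a\tp b$. For such a tensor in the kernel we have $\langle a\rangle\langle b\rangle=0$. Since $RKR$ commutes with $b$, we have $KRb=R^{-1}bRKR$. Therefore $\langle K\rangle\langle b\rangle=\langle b\rangle\langle K\rangle$ and $\A\langle b\rangle=\langle b\rangle\A$. Then $\langle a\rangle\A\langle b\rangle=0$, which is impossible in a prime algebra.
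\end{proof}

\section{Two families of solutions}\label{sSol}
In the first two subsections $\E$ is arbitrary, and admissibility is not assumed.

\subsection{Principal solutions}
Let $H\in\E$ be algebraic over $k$, let $c\in k$, and put $C=1+cH$. Consider the function
\begin{equation}\label{principal}
K(x)=\frac{C-xH}{C-x^{-1}H}\in k[H](x)
\end{equation}
and the constant equation
\begin{equation}\label{P}
RHRH-HRHR=c\,\omega\,(H^2RH-HRH^2).
\end{equation}
The latter says that $RHR+c\omega HRH$ commutes with $H$. For $c=0$ it is (\ref{re0}), and for $c=1$ it is the relation introduced in \cite{CFRV}. Versions of the next lemma for these two values are in \cite{KM,CFRV}.

\begin{lemma}\label{comm}
If (\ref{P}) holds, then for all $b\in k[H]$
\begin{equation}\label{Pb}
[RbR,H]=\omega\,(CbRH-HRbC).
\end{equation}
\end{lemma}
\begin{proof}
Put $e(b)=bRH-HRb$. By (\ref{P}), $[b,RHR]=-c\omega\,e(Hb)$. Using $R^{-1}=R-\omega$ we get
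$$
R^{-1}[RbR,H]R^{-1}=[b,RHR]-\omega e(b)=-\omega e(Cb).
$$
So it suffices to show that the map $\Gamma(X)=RXR+X$ annihilates all $e(b)$. This map commutes with multiplication by $R$, and by (\ref{Hecke}) it annihilates every commutator $[X,R]=[X,R^{-1}]$. The identity $e(b)=[bRHR,R^{-1}]+R^{-1}[b,RHR]$ therefore gives
$$
\Gamma\bigl(e(b)\bigr)=-c\omega R^{-1}\Gamma\bigl(e(Hb)\bigr).
$$
If $c=0$, we are done. If $c\neq0$, then $\Gamma(e(H^j))=0$ by induction on $j$, starting from $e(1)=[R,H]$.
\end{proof}

\begin{propn}\label{prPrin}
The function (\ref{principal}) solves (\ref{re}) if and only if $H$ satisfies (\ref{P}).
\end{propn}
\begin{proof}
Put $\kappa=H'C''+C'H''$ and $\nu(x)=-\eta(x)(C'-x^{-1}H')^{-1}(C''-x^{-1}H'')^{-1}$. Then
$$
\delta(x)=\nu(x)(H''-H'),\qquad \sigma(x)=\nu(x)\bigl(w(x)\kappa-2C'C''-2H'H''\bigr).
$$
As $\nu(y)$ is invertible, (\ref{C}) is equivalent to $(H''-H')\psi(x)=\kappa\delta(x)R$. In view of $H''-H'+\kappa=2C'H''$ and $H''-H'-\kappa=-2H'C''$, this is (\ref{Pb}) for $b=K(x)$. Sufficiency now follows from Lemma \ref{comm}.

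Conversely, (\ref{Pb}) always holds for $b=1$. Since $K(x)=1-\eta(x)H\bigl(1+(c-x^{-1})H\bigr)^{-1}$, expansion in powers of $c-x^{-1}$ shows that
\begin{equation}\label{span}
k+U=k[H].
\end{equation}
Hence for a solution (\ref{Pb}) holds with $b=H$, and this is (\ref{P}).
\end{proof}

\subsection{Small solutions}
Let $K_+,K_-\in\E$ commute, let $a_\pm\in k$, and consider
\begin{equation}\label{small}
K(x)=xK_+-K_-+\phi(x),\qquad \phi(x)=\frac{a_-x+a_+}{x-x^{-1}}.
\end{equation}
Multiplying out gives
$$
K(x)K(x^{-1})=K_+^2-a_+K_++K_-^2-a_-K_--w(x)K_+K_-+\phi(x)\phi(x^{-1}).
$$
So $K(x)K(x^{-1})$ is scalar exactly when
\begin{equation}\label{conics}
K_+K_-\in k,\qquad K_+^2-a_+K_++K_-^2-a_-K_-\in k.
\end{equation}
In that case the algebra $B=k[K_+,K_-]$ is spanned by $1,K_+,K_-,K_+^2$.

\begin{propn}\label{prSmall}
Under the conditions (\ref{conics}), the function (\ref{small}) satisfies (\ref{re}) if and only if
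\begin{equation}\label{S}
[RK_+R,\,K_\pm]=0,\qquad [R^{-1}K_-R^{-1},\,K_\pm]=0.
\end{equation}
\end{propn}
\begin{proof}
Put $d_\pm=K_\pm''-K_\pm'$ and $m_\pm=K_\pm''+K_\pm'$. Then $\delta(x)=xd_+-d_-$ and $\sigma(x)=w(x)\kappa(x)+\theta(x)$, where
$$
\kappa(x)=xm_++m_-,\qquad \theta(x)=2(a_+-m_+)+2x(a_--m_-).
$$
By (\ref{conics}), $d_+m_-=-d_-m_+$ and $d_+(a_+-m_+)=-d_-(a_--m_-)$. These equalities say that $\delta(x)\kappa(y)$ and $\delta(x)\theta(y)$ are symmetric in $x,y$. Consequently
$$
\sigma(x)\delta(y)-\delta(x)\sigma(y)=\bigl(w(x)-w(y)\bigr)\delta(y)\kappa(x),
$$
and (\ref{C}) means that $K(y)$ commutes with
$$
\psi(x)-\kappa(x)R=-\tfrac2\omega\bigl(xRK_+R-R^{-1}K_-R^{-1}+\omega^2K_-+\phi(x)\bigr).
$$
This is equivalent to (\ref{S}).
\end{proof}

\subsection{The main theorem}
If $K(x)K(y)=0$, then $K(x)R(xy)K(y)=(1-x^{-1}y^{-1})K(x)RK(y)$, and (\ref{re}) reduces to
\begin{equation}\label{yang}
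R(x/y)K(x)RK(y)=K(y)RK(x)R(x/y).
\end{equation}
Up to conventions, this is the defining relation of the braided Yangian of \cite{GS}.

\begin{thm}\label{main}
Let $K(x)$ be a matrix solution of (\ref{re}) for a skew-invertible Hecke R-matrix or, more generally, an admissible solution in any algebra $\E$. Then exactly one of the following holds.
\begin{enumerate}
\item[I.] $K(x)$ is proportional to (\ref{principal}), for some $c\in k$ and $H\in B$ satisfying (\ref{P}).
\item[II.] $\dim B=4$, and $K(x)$ is proportional to (\ref{small}), for some $a_\pm\in k$ and $K_\pm\in B$ satisfying (\ref{conics}) and (\ref{S}).
\item[III.] $K(x)K(y)=0$, and $K(x)$ satisfies (\ref{yang}).
\end{enumerate}
Conversely, every function described in I, II or III satisfies (\ref{re}).
\end{thm}
\begin{proof}
The converse has been proved above. The types exclude each other: $B=k+U$ in types I and III, whereas $\dim(k+U)\leq3$ in type II, and solutions of type I are invertible. Matrix solutions are admissible by Proposition \ref{matrix}.

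Propositions \ref{prInv} and \ref{prSing} below show that an admissible solution with $K(x)K(y)\neq0$ is proportional either to (\ref{principal}) or to (\ref{small}) with $\dim B=4$. The constant equations then follow from Corollary \ref{corD} and Propositions \ref{prPrin} and \ref{prSmall}.
\end{proof}

\begin{remark}
Skew-invertibility cannot be dropped, since for $R=q\cdot\mathrm{id}$ every function with commuting values satisfies (\ref{re}). The theorem removes the spectral parameter from the classification of invertible solutions. Solving the constant equations is a separate problem, whose answer depends on $R$.
\end{remark}

\section{Completeness of the list}\label{sCompl}
In this section $K(x)$ is an admissible solution. We assume $B\neq k$, as scalar solutions are of type I with $H=0$. The algebra $B$ has finitely many characters $B\to k$, and an element of $B(x)$ is invertible if and only if none of them annihilates it.

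\subsection{Necessary conditions on an invertible solution}
Assume that $K(x)$ is invertible in $B(x)$.

\begin{lemma}\label{mono}
The algebra $B$ is a product of algebras of the form $k[t]/(t^l)$.
\end{lemma}
\begin{proof}
Let $\chi$ be a character with kernel $\m$. We must show that $\dim\m/\m^2\leq1$. Rescale the solution so that $\chi(K(x))=1$. Its image in $(B/\m^2)(x)$ is $1+v(x)$, where the values of $v$ span $\m/\m^2$. Put $v_i=v(x_i)$. Over $(B/\m^2)^{\tp2}$ we have
$$
\sigma(x_1)\delta(x_2)\delta(x_3)=-2\eta_1(v_2\tp v_3+v_3\tp v_2).
$$
So (\ref{D}) yields the following identity in the symmetric algebra of $\m/\m^2$, with scalars extended to $k(x_1,x_2,x_3)$:
$$
v_1\bigl((w_3-w_1)\eta_2v_3+(w_1-w_2)\eta_3v_2\bigr)=-(w_2-w_3)\eta_1v_2v_3.
$$
If $\dim\m/\m^2\geq2$, the linear forms $v_2,v_3$ are independent. The form in parentheses then divides $v_2v_3$ but is proportional to neither factor. This contradicts unique factorization.
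\end{proof}

Fix a character $\chi$ with kernel $\m$, and normalize the solution by $\chi(K(x))=1$. For generic $x_0\in k$, the element $\gamma=K(x_0)-1\in\m$ is annihilated by no other character, and it lies outside $\m^2$ if $\m\neq\m^2$. Fix such an $x_0$. By Lemma \ref{mono}, $\gamma$ generates $\m$, and $\Ann\,\gamma$ is spanned by a single element $z\neq0$. This element is nilpotent if $\m\neq\m^2$. Otherwise it can be taken idempotent, with $\chi(z)=1$. In both cases $z(K(x)-1)=0$, and all characters other than $\chi$ vanish on $z$.

\begin{lemma}\label{ratio}
There are $\alpha,\beta\in B$ such that $Q(x)=\alpha+\beta w(x)+\gamma\eta(x)$ is invertible in $B(x)$ and
\begin{equation}\label{KQ}
K(x)Q(x^{-1})=Q(x).
\end{equation}
Equality (\ref{KQ}) is preserved when multiples of $z$ are added to $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
By admissibility, $zRb\mapsto b$ is a well defined map of right $B$-modules $zRB\to B$. By Lemma \ref{mono}, $B$ is an injective module over itself. So this map extends to a map of right $B$-modules $\pi\colon\E\to B$. Set $x=x_0$ in (\ref{C}), multiply by $z$ on the left and apply $\pi$:
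\begin{multline*}
\bigl(w(x_0)-w(y)\bigr)\bigl(K(y)-1\bigr)\pi\bigl(z\psi(x_0)\bigr)\\
=\eta(x_0)\bigl(K(x_0)+1\bigr)\bigl(K(y)-1\bigr)-\gamma\eta(y)\bigl(K(y)+1\bigr).
\end{multline*}
This has the form
\begin{equation}\label{ab}
\gamma\eta(y)\bigl(K(y)+1\bigr)=\bigl(K(y)-1\bigr)\bigl(\alpha+\beta w(y)\bigr)
\end{equation}
with $\alpha,\beta\in B$. It is equivalent to (\ref{KQ}) and is unaffected by adding multiples of $z$ to $\alpha,\beta$.

Characters other than $\chi$ do not annihilate $\gamma$, hence do not annihilate $Q(x)$. If $\m\neq\m^2$, the left-hand side of (\ref{ab}) is non-zero modulo $\m^2$, so $\alpha$ and $\beta$ do not both lie in $\m$. If $\m=\m^2$, we arrange the same by adding $z$ to $\alpha$ if necessary. Then $Q(x)$ is invertible.
\end{proof}

Put $\hat Q=xQ(x)=(\beta+\gamma)x^2+\alpha x+(\beta-\gamma)$. We treat $\hat Q$ as a binary quadratic form, so that it may have a root at infinity. Let $\Res$ denote the resultant of two such forms.

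\begin{lemma}\label{res}
In $B\tp B$ one has $\gamma'\gamma''\,\Res(\hat Q',\hat Q'')=0$.
\end{lemma}
\begin{proof}
Write $\ell=\alpha+\beta w$. Since $\eta^2=w^2-4$, we have $Q(x)''Q(x^{-1})'=E+\eta O$ and $Q(x)'Q(x^{-1})''=E-\eta O$, where
\begin{align*}
E&=\ell'\ell''-\gamma'\gamma''(w^2-4)=E_0+E_1w+E_2w^2,\\
O&=\gamma''\ell'-\gamma'\ell''=O_0+O_1w.
\end{align*}
Thus $\sigma=\nu E$ and $\delta=\nu O$, with the invertible factor $\nu=2\eta/\bigl(Q(x^{-1})'Q(x^{-1})''\bigr)$. Equation (\ref{D}) says that the determinant with rows $\bigl(E(w_i),w_iO(w_i),O(w_i)\bigr)$, $i=1,2,3$, vanishes. Dividing by the Vandermonde determinant in the $w_i$, we obtain
$$
E_0O_1^2-E_1O_0O_1+E_2O_0^2=0.
$$
The left-hand side results from substituting $(O_1,-O_0)$ for $(1,w)$ in the homogenized $E$. With $J=\alpha''\beta'-\alpha'\beta''$, this substitution turns $\ell'$ into $\gamma'J$ and $\ell''$ into $\gamma''J$. Hence $\gamma'\gamma''(J^2-O_0^2+4O_1^2)=0$. On the other hand, the formula
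$$
\Res\Bigl(\sum a_ix^i,\sum b_ix^i\Bigr)=(a_2b_0-a_0b_2)^2-(a_2b_1-a_1b_2)(a_1b_0-a_0b_1)
$$
gives $\Res(\hat Q',\hat Q'')=4O_1^2+(J-O_0)(J+O_0)$.
\end{proof}

\subsection{Invertible solutions and the Klein quadric}
Let $\Pc$ be the four dimensional space of polynomials in $x$ of degree at most $3$. The wedge product is a non-degenerate symmetric form on $\Lambda^2\Pc$ with values in $\Lambda^4\Pc\simeq k$. We use the classical description of linear subspaces of the Klein quadric. A maximal totally isotropic subspace of $\Lambda^2\Pc$ is either $\Lambda^2\ker\varphi$ with $0\neq\varphi\in\Pc^*$, or $P\wedge\Pc$ with $0\neq P\in\Pc$. A totally isotropic subspace of dimension at most $2$ lies in a maximal subspace of each kind.

\begin{propn}\label{prInv}
An invertible admissible solution is proportional either to a function (\ref{principal}) with $H\in B$, or to a function (\ref{small}) with $K_\pm\in B$ and $\dim B=4$.
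\end{propn}
\begin{proof}
Put $\Omega=\hat Q\wedge x\hat Q\in\Lambda^2\Pc\tp B$, and let $\mathcal W\subset\Lambda^2\Pc$ be the smallest subspace with $\gamma\Omega\in\mathcal W\tp B$. Then $\dim\mathcal W\leq\dim\gamma B=\dim B-1$. Up to sign, $\Omega'\wedge\Omega''$ is the Sylvester determinant $\Res(\hat Q',\hat Q'')$. By Lemma \ref{res}, $\mathcal W$ is totally isotropic. Put $\bar B=B/\Ann\,\gamma=B/kz$.

{\em Case 1: $\mathcal W\subset\Lambda^2\ker\varphi$ for some $\varphi\neq0$.} Contraction with $\varphi$ gives
$$
\bigl(\varphi(\hat Q)x-\varphi(x\hat Q)\bigr)\hat Q=0\quad\mbox{in }\bar B[x].
$$
As $\hat Q$ is invertible in $\bar B(x)$, we get $\varphi(\hat Q)=\varphi(x\hat Q)=0$ in $\bar B$. In other words, the coefficient vector of $\hat Q$ is annihilated over $\bar B$ by the non-zero matrix
$$
\begin{pmatrix}\varphi(1)&\varphi(x)&\varphi(x^2)\\ \varphi(x)&\varphi(x^2)&\varphi(x^3)\end{pmatrix}.
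$$
If this matrix has rank $1$, its rows span the line through $(1,r,r^2)$ for some $r\in k$, or through $(0,0,1)$. If it has rank $2$, then $\hat Q$ is a $\bar B$-multiple of a quadratic form with coefficients in $k$. Either way, there is a point $r=(r_1:r_0)\in\mathbb P^1(k)$ such that
$$
\alpha r_0r_1+\beta(r_1^2+r_0^2)+\gamma(r_1^2-r_0^2)\in kz.
$$
The coefficients of $\alpha$ and $\beta$ here are not both zero. So we can make this expression vanish by adding multiples of $z$ to $\alpha,\beta$. If $z$ is nilpotent, $Q(x)$ stays invertible. If $z$ is idempotent, the requirement is one homogeneous linear equation on the new pair $(\chi(\alpha),\chi(\beta))$. We choose a non-zero solution, and again $Q(x)$ is invertible.

Now $\hat Q$ vanishes at $r$ over $B$. Hence $\hat Q=l(x)(C_0-xH_0)$, where $0\neq l\in k[x]$ has degree at most $1$ and $C_0,H_0$ generate the unit ideal of $B$. By (\ref{KQ}), $K(x)$ is proportional to $(C_0-xH_0)/(C_0-x^{-1}H_0)$. Choose $c\in k$ with $C_0-cH_0$ invertible and put $H=H_0/(C_0-cH_0)$. This gives (\ref{principal}).

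{\em Case 2: there is no such $\varphi$.} Then $\dim\mathcal W=3$, so $\dim B\geq4$, and $\mathcal W=P\wedge\Pc$ for some $P\neq0$. Thus $P\wedge\hat Q\wedge x\hat Q=0$ over $\bar B$. The vectors $\hat Q,x\hat Q$ are independent modulo every maximal ideal, so they extend to a basis over each local factor of $\bar B$. It follows that $P=\hat QL$ in $\bar B[x]$ for some $L\in B[x]$ of degree at most $1$. Put $P^*=x^3P(x^{-1})$ and $L^*=xL(x^{-1})$. Then $\gamma P^*=\gamma xQ(x^{-1})L^*$ in $B[x]$. By (\ref{KQ}), $K(x)=1+2\gamma\eta(x)/Q(x^{-1})$, and therefore
$$
\frac{P^*(x)}{x^2-1}\,K(x)=\frac{P^*(x)}{x^2-1}+2\gamma L^*(x).
$$
Expanding $P^*$ in the basis $x(x^2-1)$, $x^2-1$, $x^2$, $x$ of $\Pc$, we see that the right-hand side has the form (\ref{small}). By Corollary \ref{corD} it satisfies (\ref{conics}), so $\dim B\leq4$.
\end{proof}

\subsection{Non-invertible solutions}
\begin{propn}\label{prSing}
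Let $K(x)$ be a non-invertible admissible solution with $K(x)K(y)\neq0$. Then $\dim B=4$, and $K(x)$ is proportional to $xK_+-K_-$ with $K_\pm\in B$ and $K_+K_-=K_+^2+K_-^2=0$.
\end{propn}
\begin{proof}
By Corollary \ref{corD}, $K(x)K(x^{-1})=0$. So every character of $B$ vanishes on $U$, and $B$ is local with maximal ideal $\m$ generated by $U$. Put $f_i=K(x_i)$ and
$$
\Delta(x_1,x_2,x_3)=\cyc(w_2-w_3)\eta_1=\frac{2(x_1-x_2)(x_2-x_3)(x_3-x_1)}{x_1x_2x_3}.
$$
Applying the character to the first tensor factor in (\ref{D}) gives $\Delta\cdot f_1f_2f_3=0$. Hence $\m^3=0$, while $\m^2\neq0$ by assumption.

Now expand (\ref{D}). Both $f_1\tp f_2f_3$ and $f_2f_3\tp f_1$ appear with the coefficient
$$
\Delta(x_1,x_2^{-1},x_3^{-1})=\frac{2(x_1x_2-1)(x_1x_3-1)(x_2-x_3)}{x_1x_2x_3}.
$$
With $h(x,y)=K(x)K(y)/(xy-1)$, removal of a symmetric scalar factor leaves
\begin{equation}\label{h}
\cyc(x_2-x_3)\bigl(f_1\tp h(x_2,x_3)+h(x_2,x_3)\tp f_1\bigr)=0.
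\end{equation}
Let $v(x)$ be the image of $K(x)$ in $(\m/\m^2)(x)$, and choose $\lambda\in\m^*$ with $\lambda(h)\neq0$. Reduce the first factor of (\ref{h}) modulo $\m^2$ and apply $\lambda$ to the second:
\begin{equation}\label{dep}
\cyc(x_2-x_3)\,\lambda\bigl(h(x_2,x_3)\bigr)\,v(x_1)=0.
\end{equation}
So three generic values of $v$ are dependent, and $\dim\m/\m^2\leq2$. Dimension $1$ is impossible, because $K(x)K(x^{-1})=0$ would then force $\m^2=0$.

Thus $\m/\m^2$ is a plane, and (\ref{dep}) is proportional to the relation
$$
\cyc\det\bigl(v(x_2),v(x_3)\bigr)v(x_1)=0.
$$
The factor of proportionality is independent of each $x_i$ in turn, so it is a constant $\epsilon\neq0$. Since $\m^3=0$, we have $\lambda(K(x)K(y))=\langle v(x),v(y)\rangle$ for a bilinear form on the plane. Therefore
$$
\frac{\langle v(x),v(y)\rangle}{\det(v(x),v(y))}=\epsilon\,\frac{xy-1}{x-y}.
$$
Fix a generic $y\in k$. The ratio is not constant in $x$, so $\langle\,\cdot\,,v(y)\rangle$ and $\det(\,\cdot\,,v(y))$ are coordinates on the plane. In them, $v(x)$ is proportional to $(\epsilon(xy-1),\,x-y)$. After rescaling the solution, $K(x)\equiv xa-b$ modulo $\m^2$ for some $a,b\in\m$.

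The equality $K(x)K(x^{-1})=0$ gives $ab=0$ and $b^2=-a^2$. Hence $h(x,y)=a^2$ is a non-zero constant spanning $\m^2$, and $\dim B=4$. Equation (\ref{h}), which holds for the rescaled solution too, now gives $\cyc(x_2-x_3)f_1=0$. This means that $K(x)$ is a polynomial of degree at most $1$. Its coefficients may be taken for $a$ and $-b$, which completes the proof.
\end{proof}

\section{All baxterizations of a constant solution}\label{sBax}
Let $K\in\E$ solve (\ref{re0}) and have minimal polynomial (\ref{p}), $n\geq1$. Assume that $\K=k[K]$ is admissible, as it is in both cases of Proposition \ref{prime}. Then all solutions in $\K(x)$ are admissible. Put
$$
\tilde K=K^n-A_0K^{n-1}-\ldots-A_{n-1},
$$
so that $K\tilde K=A_n$. The subalgebra $\K_0=k+\Ann\,K\subset\K$ equals $k$ if $A_n\neq0$ and $k+k\tilde K$ if $A_n=0$.

\subsection{Constant solutions in $k[K]$}
Lemma \ref{comm} with $c=0$, together with $R^{-1}=R-\omega$, gives for $b\in\K$
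\begin{equation}\label{Kb}
[RbR,K]=\omega(K''b'-K'b'')R,\qquad [R^{-1}bR^{-1},K]=\omega(K'b'-K''b'')R.
\end{equation}

\begin{lemma}\label{const}
(a) If $H\in\K$ satisfies (\ref{P}), then $H\in\K_0$ or $H=\lambda K(1+cH)$ for some $\lambda\in k^\times$.

(b) If $b\in\K$ commutes with $R^{-1}bR^{-1}$, then $b\in\K_0$ or $Kb\in k^\times$.
\end{lemma}
\begin{proof}
In (a) put $C=1+cH$, and in (b) put $(H,C)=(1,b)$. In both cases $H,C$ generate the unit ideal. Multiply the assumed equation by $K''-K'$ and use (\ref{Kb}) and admissibility. In both cases we obtain
$$
(H''C'-H'C'')(K''H'C''-K'H''C')=0.
$$
Consider the matrix
$$
M=\begin{pmatrix}H\\ KC\end{pmatrix}\begin{pmatrix}H&C\end{pmatrix}.
$$
In terms of its entries, the equation reads $M_{11}\tp M_{22}+M_{22}\tp M_{11}=M_{12}\tp M_{21}+M_{21}\tp M_{12}$. Thus the matrices $\varphi(M)$, $\varphi\in\K^*$, form a linear space of singular $2\times2$ matrices. Such a space has a common left or a common right null vector $(\mu,\nu)\neq0$. Accordingly,
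$$
\mu H+\nu KC=0\qquad\mbox{or}\qquad K(\mu H+\nu C)=0.
$$
The first alternative with $\mu\nu\neq0$ gives $H\in k^\times KC$. In all other cases $K$ annihilates a non-trivial combination of $H$ and $C$. Since $K\neq0$, this implies $H\in\K_0$ in (a) and $b\in\K_0$ in (b).
\end{proof}

\subsection{The list of baxterizations}
\begin{thm}\label{cyclo}
Up to a factor from $k(x)^\times$, the non-scalar solutions of (\ref{re}) in $\K(x)$ are exactly the following:
\begin{align}
&\frac{K-\xi x^{-1}}{K-\xi x}, &&\xi\in k^\times;\label{L1}\\
&\tilde K+\frac{\zeta+A_{n-1}x}{x-x^{-1}}, &&\zeta\in k,\quad\mbox{if }A_n=0;\label{L2}\\
&rxK+A_3K^{-1}+\frac{rA_0+A_2x}{x-x^{-1}}, &&r^2=-A_3,\quad\mbox{if }n=3,\ A_3\neq0.\label{L3}
\end{align}
\end{thm}
All these solutions appear in \cite{KM}. The functions (\ref{L1}) and (\ref{L2}) are the cases $\xi\neq0$ and $\xi=0$ of the main formula of that paper, written as in \cite{IO}.
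\begin{proof}
We first find the non-scalar solutions in $\K_0(x)$. They can exist only if $A_n=0$, and are then proportional to $\tilde K+\phi(x)$ with scalar $\phi$. Put $m=\tilde K'+\tilde K''$ and $\delta=\tilde K''-\tilde K'\neq0$. By (\ref{Kb}), $R\tilde KR-\omega mR$ commutes with $K$, and hence so does $\psi(x)+mR$. Also $\delta m=-A_{n-1}\delta$, because $\tilde K^2=-A_{n-1}\tilde K$. So (\ref{C}) says that the function
$$
\eta(x)\bigl(2\phi(x)-A_{n-1}\bigr)-A_{n-1}w(x)=2\bigl(\eta(x)\phi(x)-A_{n-1}x\bigr)
$$
is constant. This gives (\ref{L2}).

Now let $K(x)\notin\K_0(x)$. We go through the types of Theorem \ref{main}.

{\em Type I.} By Lemma \ref{const}(a), $H=\lambda KC$ with $\lambda\neq0$. Then $C(1-c\lambda K)=1$, so $C$ is invertible and (\ref{principal}) is proportional to (\ref{L1}) with $\xi=\lambda^{-1}$. Conversely, (\ref{L1}) is a solution by Proposition \ref{prPrin} with $c=0$.

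{\em Type II.} Suppose $K_+\in\K_0$. Then $K_-\notin\K_0$, and $K$ is invertible by Lemma \ref{const}(b). So $K_+$ is scalar, and (\ref{conics}) gives $\dim B\leq2$, a contradiction. By Lemma \ref{const}(a) we may therefore rescale so that $K_+=K$. Then $B=\K$ and $n=3$. By (\ref{conics}), $KK_-=r$ and $K^2-a_+K+K_-^2-a_-K_-=s$ for some $r,s\in k$. If $r=0$, multiplication by $K$ gives a cubic equation on $K$, which is impossible. So $K_-=rK^{-1}$ and
$$
K^4-a_+K^3-sK^2-a_-rK+r^2=0.
$$
Comparison with $p$ gives $a_+=A_0$, $a_-r=A_2$ and $r^2=-A_3$. Thus $rK(x)$ equals (\ref{L3}). Conversely, these data satisfy (\ref{conics}) and (\ref{S}).

{\em Type III.} Let $b\in U$. Multiply (\ref{lead}) by $K''-K'$ and use (\ref{Kb}). Since $K_\infty b=0$, we get
$$
0=(b''-b')(K''K_\infty'-K'K_\infty'')=K_\infty\tp Kb+Kb\tp K_\infty.
$$
As $K_\infty\neq0$, it follows that $Kb=0$. Hence $U\subset\K_0$, contrary to the assumption.
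\end{proof}

\section{Applications}\label{sApp}
In this section we return to matrix solutions. The first consequence is a literal converse to baxterization.

\begin{corollary}
Let $R$ be a skew-invertible Hecke R-matrix, and let $K(x)$ be a non-scalar matrix solution with invertible leading coefficient $K$. Then $K$ solves (\ref{re0}), and $K(x)$ is proportional to (\ref{L1}) or (\ref{L3}).
\end{corollary}
\begin{proof}
The first claim follows from (\ref{lead}). By Theorem \ref{cyclo}, it remains to show that $K(x)\in k[K](x)$. Type III is excluded. In type II, $K_+\neq0$ is proportional to $K$, and $K_-\in kK^{-1}$ by (\ref{conics}).

In type I, take $K(x)$ in the form (\ref{principal}). For a character $\chi$, the function $\chi(K(x))$ has degree $0$ at infinity if $\chi(H)=0$, degree $2$ if $\chi(C)=0$, and degree $1$ otherwise. As $K$ is invertible, all these degrees equal the degree $d$ of $K(x)$. If $d=0$, then $C$ is invertible and $K(x)=-xHC^{-1}+O(1)$, so $H=0$. If $d=2$, then $N=CH^{-1}$ is nilpotent and $K(x)=x^2\bigl(1+\eta(x)N(1-xN)^{-1}\bigr)$, so $N=0$. Both cases give scalar solutions. Hence $d=1$, the matrix $K$ is proportional to $HC^{-1}$, and $K(x)\in k[K](x)$.
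\end{proof}

Next we check that every entry of Theorem \ref{cyclo} is realized by numerical matrices. Let $V$ be the space of polynomials in $u$ of degree at most $n$. On $V\tp V$ consider the Demazure--Lusztig operator \cite{L}
\begin{equation}\label{DL}
(RF)(u_1,u_2)=qF(u_2,u_1)+\omega u_1\frac{F(u_1,u_2)-F(u_2,u_1)}{u_1-u_2}.
\end{equation}
It is a Hecke R-matrix from the Cremmer--Gervais family \cite{CG,H}.

\begin{propn}
The R-matrix (\ref{DL}) is skew-invertible. For every polynomial $p$ of degree $n+1$, the operator $K$ of multiplication by $u$ on $V\simeq k[u]/(p)$ solves (\ref{re0}).
\end{propn}
\begin{proof}
Write $R(u_1^au_2^b)=\sum R^{cd}_{ab}u_1^cu_2^d$. Skew-invertibility means that the matrix $(R^{cd}_{ab})$ with rows $(c,a)$ and columns $(d,b)$ is invertible. It splits into blocks according to the value of $c-a=b-d$. Label the rows of a block by $c$ and its columns by $b$. A non-zero entry has $b\leq c\leq a$ or $a<c\leq b$, so each block is triangular. The diagonal entries are $q^{\pm1}$.

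The $\Ha_p$-module induced from the character $R\mapsto q$ of $k[R]$ has the basis $Y^aK^b$, $0\leq a,b\leq n$. Identify $Y^aK^b$ with $u_1^au_2^b$. By (\ref{BL}) the generator $R$ acts as (\ref{DL}), and the generator $K$ acts as multiplication by $u_2$ modulo $p(u_2)$.
\end{proof}

Thus type I occurs with $B$ of any dimension, and type II occurs for $n=3$. Finally, we construct solutions of type III that are not baxterizations. Put $\hat V=V\oplus ke$ and extend (\ref{DL}) to $\hat V\tp\hat V$ by
$$
R(a\tp e)=e\tp a+\omega\,a\tp e,\qquad R(e\tp a)=a\tp e,\qquad R(e\tp e)=q\,e\tp e,
$$
where $a\in V$. This is the standard gluing of two Hecke R-matrices, and it is again a Hecke R-matrix \cite{G,MM}. In matrix units, the gluing adds to (\ref{DL}) the terms
$$
\sum_i(E_{ei}\tp E_{ie}+E_{ie}\tp E_{ei})+\Bigl(qE_{ee}+\omega\sum_iE_{ii}\Bigr)\tp E_{ee},
$$
so skew-invertibility is preserved.

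\begin{propn}
The formulas $K(x)a=a(x)e$, $a\in V$, and $K(x)e=0$ define a solution of type III on $\hat V$ with $\dim U=n+1$. For $n\geq1$ it is not a baxterization of any constant solution in $\End(\hat V)$.
\end{propn}
\begin{proof}
Clearly $K(x)K(y)=0$ and $\dim U=n+1$. The operator $K(x)RK(y)$ sends $F\in V\tp V$ to $F(x,y)\,e\tp e$ and annihilates the $R$-invariant subspace $\hat V\tp e+e\tp\hat V$. Since $xR(x/y)=(x-y)R+\omega y$, equation (\ref{yang}) amounts to
$$
\bigl(q(x-y)+\omega y\bigr)F(x,y)=(x-y)(RF)(y,x)+\omega yF(y,x),
$$
which is (\ref{DL}). The only non-invertible solution in Theorem \ref{cyclo} is the constant $\tilde K$, which has $\dim U=1$. This proves the last claim.
\end{proof}

So the exception III in Theorem \ref{main} is necessary, and the degree in $x$ of such solutions has no bound independent of $R$.

\begin{thebibliography}{CFRV}
\bibitem[AMS]{AMS} D. Algethami, A. Mudrov, V. Stukopin, {\em Solutions to graded reflection equation of GL-type}, arXiv:2310.15667.
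\bibitem[AK]{AK} S. Ariki, K. Koike, {\em A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$ and construction of its irreducible representations}, Adv. Math. {\bf 106} (1994), 216--243.
\bibitem[Ch]{Ch} I. Cherednik, {\em Factorizing particles on a half-line and root systems}, Theor. Math. Phys. {\bf 61} (1984), 977--983.
\bibitem[CFRV]{CFRV} N. Cramp\'e, C. Finn, E. Ragoucy, M. Vanicat, {\em Integrable boundary conditions for multi-species ASEP}, arXiv:1606.01018.
\bibitem[CG]{CG} E. Cremmer, J.-L. Gervais, {\em The quantum group structure associated with non-linearly extended Virasoro algebras}, Commun. Math. Phys. {\bf 134} (1990), 619--632.
\bibitem[G]{G} D. Gurevich, {\em Algebraic aspects of the quantum Yang--Baxter equation}, Leningrad Math. J. {\bf 2} (1991), 801--828.
\bibitem[GS]{GS} D. Gurevich, P. Saponov, {\em Braided Yangians}, arXiv:1612.05929.
\bibitem[H]{H} T. J. Hodges, {\em On the Cremmer--Gervais quantizations of $SL(n)$}, arXiv:q-alg/9506018.
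\bibitem[IO]{IO} A. P. Isaev, O. V. Ogievetsky, {\em On Baxterized solutions of reflection equation and integrable chain models}, arXiv:math-ph/0510078.
\bibitem[KM]{KM} P. P. Kulish, A. I. Mudrov, {\em Baxterization of solutions to reflection equation with Hecke R-matrix}, Lett. Math. Phys. {\bf 75} (2006), 151--170; arXiv:math/0508289.
\bibitem[LM]{LM} D. Levy, P. Martin, {\em Hecke algebra solutions to the reflection equation}, J. Phys. A {\bf 27} (1994), L521--L526.
\bibitem[L]{L} G. Lusztig, {\em Equivariant K-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. {\bf 94} (1985), 337--342.
\bibitem[MM]{MM} S. Majid, M. Markl, {\em Glueing operation for R-matrices, quantum groups and link-invariants of Hecke type}, Math. Proc. Cambridge Philos. Soc. {\bf 119} (1996), 139--166.
\bibitem[MY]{MY} K. Motegi, Y. Yamada, {\em Reflection equation for the $N=3$ Cremmer--Gervais R-matrix}, arXiv:1002.0231.
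\bibitem[RV]{RV} V. Regelskis, B. Vlaar, {\em Solutions of the $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}, arXiv:1803.06491.
\bibitem[S]{S} E. K. Sklyanin, {\em Boundary conditions for integrable quantum systems}, J. Phys. A {\bf 21} (1988), 2375--2389.
\end{thebibliography}
\end{document}
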